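\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\begin{document}

\title{Thompson groups for quadratic Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a Thompson-like group of circle homeomorphisms to every postcritically finite quadratic polynomial, extending the construction of Belk and Forrest for the basilica. The group is finitely generated for every hyperbolic parameter, and we determine exactly which Misiurewicz parameters give finitely generated groups. Each of the finitely generated groups has a simple subgroup lying in all of its nontrivial normal subgroups, and we decide when it is virtually simple. We also prove that each group either has type $F_\infty$ or fails to have type $\FP_2$.
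\end{abstract}

\maketitle

\section{Introduction}

Thompson's groups $F$, $T$, and $V$ are built from the self-similarity of the interval, the circle, and the Cantor set~\cite{CFP}, and all three of these spaces occur as quadratic Julia sets. In~\cite{BF1}, Belk and Forrest constructed a similar group $T_B$ for the basilica, the Julia set of $z^2-1$, and proved that it is finitely generated and virtually simple. They proposed that every quadratic Julia set should have a Thompson group, but left both the definition and the theory open.

Several related groups have been studied since. The rearrangement groups of~\cite{BF2} include $T_B$, as well as groups for the rabbits and the airplane. Witzel and Zaremsky~\cite{WZ} proved that $T_B$ is not of type~$\FP_2$. Tarocchi proved finite generation and simplicity results for the airplane~\cite{T1} and the Wa\.zewski dendrites~\cite{T2}, and Perego and Tarocchi~\cite{PT} showed that those groups have type~$F_\infty$. Each of these groups comes from a replacement system designed for a particular fractal. Homeomorphisms built from the polynomial itself were used by Lyubich and Merenkov~\cite{LM} for the basilica, and by Belk and Forrest~\cite{BF3}, who found a free product and a copy of $F$ acting on every connected hyperbolic quadratic Julia set. The full homeomorphism groups of these Julia sets were recently identified by Duchesne and Tarocchi~\cite{DT}.

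In this paper we define a group $T_c$ for every postcritically finite polynomial $f(z)=z^2+c$. Its elements preserve the invariant lamination and are piecewise branches of $f^{-m}\circ f^{m'}$, with breakpoints in a set $S$ made up of finitely many grand orbits. For the basilica it is~$T_B$. Recall that a cycle is \newword{primitive} if exactly two external rays land at each of its points and the first return map fixes both. We call $c$ \newword{exceptional} if the critical point is strictly preperiodic and lands on a primitive cycle. The tip of the real period-three copy of the Mandelbrot set is an example.

\begin{theorem}\label{thm:main}
Let $c\ne 0,-2$ be a postcritically finite parameter.
\begin{enumerate}
\item The group $T_c$ is finitely generated if and only if $c$ is not exceptional.
\end{enumerate}
If $c$ is not exceptional, then the following hold as well.
\begin{enumerate}\setcounter{enumi}{1}
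\item $T_c$ has a nontrivial simple subgroup that lies in every nontrivial normal subgroup. If $c$ is hyperbolic, this is the second derived subgroup.
\item $T_c$ is virtually simple if and only if $c$ is the center of a component reached from the main cardioid by finitely many satellite bifurcations.
\item If $T_c$ has finitely many orbits on pairs of cut points in~$S$, then it has type~$F_\infty$. Otherwise it is not of type~$\FP_2$.
\end{enumerate}
\end{theorem}

The two omitted parameters give the circle and the interval. The theorem remains true when finitely many more orbits of cut points are added to~$S$. In part~(4), every satellite center gives a group that is not finitely presented, while an infinite sequence of real centers, starting with the airplane, gives groups of type~$F_\infty$.

One might hope for finite generation at every parameter, but part~(1) shows that this already fails at some Misiurewicz points. We also show that when the critical point has an infinite orbit in a locally connected Julia set, no finitely generated group of this kind has nontrivial elements supported in every open set. Attracting and parabolic parameters have the lamination of a center, so this accounts for all connected, locally connected quadratic Julia sets. We do not treat other Julia sets or higher degrees, and we have no formula in terms of $c$ for which alternative holds in part~(4).

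The main new step is Theorem~\ref{thm:extension}, which says that every germ of $f$ away from the critical point extends to an element of the group. Its proof follows a chain of periodic points modeled on the internal address of~$c$~\cite{schleicher}. The cube complex that we use comes from \cite{BF2} and~\cite{farley}, and the idea of adding redundant rewriting rules and then retracting is taken from the theory of diagram groups~\cite{farley}.

Section~2 collects the facts that we need from complex dynamics, and Section~3 defines the group. Section~4 proves the extension theorem. Finite generation is proved in Section~5, the simplicity results in Section~6, and the dichotomy in Section~7. Section~8 treats the exceptional parameters and infinite critical orbits.

\section{Quadratic Julia Sets}

This section fixes our terminology. The facts quoted without proof can be found in \cite{DH} and~\cite{milnor}.

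Let $f(z)=z^2+c$, with filled Julia set $K$ and Julia set~$J$. When $J$ is connected and locally connected, the external rays define a quotient map $\psi$ from $S^1=\R/\Z$ onto $J$ with $\psi(2\theta)=f(\psi(\theta))$. The elements of $\psi^{-1}(x)$ are the \newword{angles} of~$x$, and the fibers of $\psi$ form the \newword{lamination}. Until Section~8 we assume that $0$ has a finite orbit and that $c\ne 0,-2$. Thus $c$ is either a \newword{center}, with $0$ periodic of period $n\ge2$, or a \newword{Misiurewicz point}. By a Fatou component we always mean a bounded one. These exist only for centers, each contains exactly one precritical point (its center), and their boundaries are the only simple closed curves in~$J$.

Any two points of $K$ are joined by a unique regulated arc $[x,y]$, which crosses Fatou components along internal rays. It maps homeomorphically onto $[f(x),f(y)]$ unless $0\in(x,y)$. The \newword{hull} of a finite set is the union of the regulated arcs between its points, and the \newword{Hubbard tree} $H$ is the hull of the critical orbit. We have $f(H)\subseteq H\ne K$, and $c$ is an endpoint of~$H$. Every arc of $H$ that is not contained in the closure of a Fatou component has precritical points in its interior. The branch points of $H$ lie in~$J$, form a forward-invariant set, and number at most $n-2$ when $c$ is a center.

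A point $v\in J$ is a \newword{cut point} if $K\setminus\{v\}$ is disconnected. The components of $K\setminus\{v\}$ are the \newword{limbs} with \newword{root}~$v$, and they correspond to the open intervals between consecutive angles of~$v$. We use the same name for a limb and for its intersection with~$J$. A limb is \newword{critical} if it contains~$0$. If $v\ne0$, then $f$ carries the germ of a limb $L$ at $v$ to the germ of a limb $f_*L$ at $f(v)$, and there are two possibilities:
\begin{itemize}
\item If $L$ is noncritical, then $f$ maps $L$ homeomorphically onto $f_*L$, and $c\notin f_*L$.
\item If $L$ is critical, then $f$ maps $K\setminus L$ homeomorphically onto $K\setminus f_*L$, and $c\in f_*L$.
\end{itemize}
For a cut point $x\ne c$, let $W_x$ be the limb at $x$ that contains~$c$. It is the image under $f_*$ of two critical limbs, which we denote by $\pm W_x^\#$.

Every periodic cut point lies in $H$ and is not an endpoint of~$H$. A cycle of cut points is either \newword{primitive}, with two limbs at each point that are fixed by the first return map, or \newword{satellite}, in which case the first return map permutes the limbs at each point transitively. Each cycle has a unique \newword{characteristic point} $z\in(0,c)$ such that $W_z$ contains no point of the cycle. There is exactly one fixed cut point~$\alpha$, and it is satellite. We label its limbs $L_0,\ldots,L_{q-1}$ so that $0\in L_0$ and $L_j=f_*^jL_0$.

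Suppose that $c$ is a center. Let $U_0$ be the Fatou component containing~$0$, and let $U_j=f^j(U_0)$. The tree $H$ meets $\partial U_1$ in a single point~$r$, which is a characteristic point whose period divides~$n$. We identify $\partial U_1$ with $\R/\Z$ so that $f^n$ is the doubling map and $r$ has coordinate~$0$, and we transfer this coordinate to $\partial U_j$ by $f^{j-1}$ for $1\le j\le n$. The limbs \newword{attached} to a Fatou component $U$ are those that have root on $\partial U$ and do not contain~$U$.

\begin{lemma}\label{lem:small}
Every nonempty open subset of $J$ contains a limb $L$ such that some iterate of $f$ is injective near $\overline L$ and maps $L$ onto~$L_0$.
\end{lemma}
\begin{proof}
Choose a limb $B$ whose closure misses $H$ and whose root is not precritical. Its iterated preimages are limbs of the same sort, and they shrink and accumulate everywhere in~$J$, so we may assume that $B$ lies in the given open set. The angular length of $B$ doubles under $f$ until $B$ has been mapped homeomorphically onto a critical limb. Every arc from $\overline{L_{q-1}}$ to $-\overline{L_{q-1}}$ that is regulated passes through~$0$, so a critical limb contains one of these two sets. Finally, $f$ maps each of $\pm L_{q-1}$ homeomorphically onto~$L_0$.
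\end{proof}

\section{The Group $T_c$}

Let $S\subset J$ be a union of grand orbits of periodic points. (The grand orbit of $x$ consists of all $y$ such that $f^m(y)=f^{m'}(x)$ for some $m,m'\ge0$.)

\begin{definition}\label{def:iso}
Let $P,Q\subseteq J$ be open sets whose boundaries are finite subsets of~$S$. An \newword{isomorphism} $P\to Q$ is an orientation-preserving homeomorphism $g\colon\psi^{-1}(P)\to\psi^{-1}(Q)$ with the following properties:
\begin{enumerate}
\item $\psi(\theta)=\psi(\theta')$ if and only if $\psi(g\theta)=\psi(g\theta')$.
\item There is a finite set $V\subset S$ such that, for each component $C$ of $P\setminus V$, an identity $2^mg(\theta)=2^{m'}\theta$ holds on all of $\psi^{-1}(C)$.
\end{enumerate}
We write $T(c,S)$ for the group of all isomorphisms $J\to J$.
\end{definition}

An isomorphism is piecewise linear and induces a homeomorphism $P\to Q$, which we also call~$g$. It preserves grand orbits, both in $J$ and in~$S^1$, so compositions and inverses of isomorphisms are isomorphisms. We will often glue isomorphisms together, always respecting the order of their intervals on the circle. In particular, an automorphism of a limb extends by the identity to an element of $T(c,S)$.

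\begin{definition}
The set $S$ is \newword{admissible} if it consists of the grand orbits of finitely many periodic cut points, including all those of period at most~$\nu(c)$, together with the grand orbit of $0$ when $0\in J$. Here $\nu(c)=n$ for a center of period~$n$, while for a Misiurewicz point $\nu(c)$ is a sufficiently large integer, to be fixed in Section~4. The group $T_c$ is $T(c,S)$ for the smallest admissible~$S$.
\end{definition}

\begin{example}
For $c=-1$, the smallest admissible set is the grand orbit of~$\alpha$. Each standard interval of \cite{BF1} maps linearly onto $[-1/3,1/3]$ under an iterate of doubling, so $T_B\le T_{-1}$, and the reverse inclusion follows from the characterization of $T_B$ in \cite[Section~5]{BF1}. For $c=0$ and $c=-2$, taking $S$ to be the set of points with dyadic angles gives $T$ and $F\rtimes\Z/2\Z$, respectively.
\end{example}

From now on $S$ is admissible and $G=T(c,S)$. All limbs will have their roots in~$S$. Note that $S$ contains the branch points of~$H$, and that each point of $S$ eventually maps into~$H$. For a center, it follows that $S\cap\partial U_j$ is the set of dyadic points of~$\partial U_j$. Two elements of $G$ are immediately visible: the involution $\delta(z)=-z$, and the rotation $\rho$ of order $q$ about~$\alpha$, which agrees with $f$ on $L_1,\ldots,L_{q-1}$ and is the inverse of $f^{q-1}\colon L_1\to L_0$ on~$L_0$.

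A \newword{region} is either a limb or a connected open subset of $J$ whose boundary consists of two points of~$S$, called its \newword{ends}. A region with two ends is a \newword{sector} if both ends lie on the boundary of one Fatou component~$U$, and a \newword{bridge} otherwise. The angles of a sector form one interval, and those of a bridge form two. The \newword{spine} of a sector is the open arc of $\partial U$ that it contains, and the spine of a bridge is the open regulated arc between its ends. An isomorphism between regions of the same kind extends to their closures, and so preserves the kinds of subregions.

A finite set $V\subset S$ is \newword{full} if every component of $J\setminus V$ has at most two boundary points.

\begin{lemma}\label{lem:full}
A finite set $V\subset S$ is full if and only if it contains every branch point of its hull that lies in~$J$, and contains every point where the hull meets $\partial U$ whenever the center of $U$ is a branch point. If $V$ is full, then:
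\begin{enumerate}
\item Any $k$ points of $V$ lie in a full subset with at most $4k$ points, obtained by adding cut points.
\item If a sector or bridge with ends in $V$ meets~$V$, then so does its spine.
\end{enumerate}
\end{lemma}
\begin{proof}
If one of the required points is missing from~$V$, then the component containing it reaches $V$ in three different directions. Conversely, three boundary points of one component span a tripod whose branch point violates the condition. Statement~(1) holds because at most $3k$ edges issue from the branch points of a tree with $k$ endpoints. For~(2), consider the hull of the two ends and a point of $V$ in the region.
\end{proof}

Let $V_0$ consist of the periodic points of~$S$, the branch points of~$H$, and the following further points. For a Misiurewicz point we add the critical orbit. For a center we add, for each~$j$, the points of $H\cap\partial U_j$ and the points of $\partial U_j$ with coordinates $0$ and~$1/2$. Then $V_0$ is finite, full, and forward-invariant. The sets $V_m=f^{-m}(V_0)$ increase, and their union is~$S$. The components of $J\setminus V_m$ are the \newword{cells} of level~$m$.

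Since $V_0$ contains either $c$ or two points of~$\partial U_1$, no cell separates $c$ from the exterior. By induction, every cell is a region, and $f$ maps each cell of level $m+1$ isomorphically onto a cell of level $m$ of the same kind. The angles of a cell of level $m$ form at most two intervals of length at most~$2^{-m}$, so the diameters of the cells tend to zero. If two cells $C$ and $C'$ of levels $m$ and $m'$ have the same image in level~$0$, we call the branch $C\to C'$ of $f^{-m'}\circ f^m$ a \newword{canonical map}.

\begin{proposition}\label{prop:canonical}
An isomorphism is canonical on every cell of sufficiently high level in its domain.
\end{proposition}
\begin{proof}
If $f^m\circ g=f^{m'}$ on a cell $C$ of level $t\ge m'$, then $g(C)$ is connected and $f^m$ maps it onto a cell of level $t-m'$. Hence $g(C)$ is a cell of level $t-m'+m$, and $g$ is canonical on~$C$.
\end{proof}

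\section{The Critical Value}

Everything that follows depends on the next theorem.

\begin{theorem}\label{thm:extension}
Suppose that $c$ is not exceptional. For every $x\in J\setminus\{0\}$, some element of $G$ agrees with $f$ on a neighborhood of $x$ and on every noncritical limb at~$x$. If $c$ is a center, then in addition all sectors are isomorphic.
\end{theorem}

The difficulty is that $f$ folds critical limbs. We will replace it on these limbs by moving toward the critical value through a chain of periodic points. The three lemmas below apply to exceptional parameters as well. For $x,y\in H$, write $x\preceq y$ if $x\in[0,y]$.

\begin{lemma}\label{lem:fixed}
If $x\in(0,c]$ and $x\preceq f^i(x)$, then $f^i$ fixes a point $y\succeq x$ of $H$ which is either a cut point or the center of a Fatou component.
\end{lemma}
\begin{proof}
We may assume that $f^i(x)\ne x$. Take the tree $\{y\in H: y\succeq x\}$, and remove a short terminal segment at each endpoint that is a repelling fixed point of~$f^i$. Call the result~$H'$. The composite of $f^i$ with the retraction $H\to H'$ has a fixed point $y\in H'$. It is neither $x$ nor one of the new endpoints, so $f^i(y)=y$. As $y$ is not a repelling endpoint of~$H$, it has the required form.
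\end{proof}

\begin{lemma}\label{lem:next}
Let $u$ be a characteristic point, with $u\ne r$ if $c$ is a center. Then $W_u$ contains periodic cut points. If $k$ is their least period, there is a characteristic point $z\in(u,c)$ of period $k$ such that:
\begin{enumerate}
\item $f^{k-1}$ is injective on $[u,c]$.
\item Any limb $f_*^jW_z\ne W_z$ that contains $c$ also contains~$W_u$.
\item If $z$ is satellite, then no other point of its cycle lies in~$W_u$, we have $f_*^kW_u=W_u$, and $(u,z)$ contains no characteristic point.
\end{enumerate}
\end{lemma}
\begin{proof}
For a center we have $r\in W_u$, so $k$ exists and $k\le n$. For a Misiurewicz point, $k$ exists by Lemma~\ref{lem:fixed} applied to a precritical point of $(u,c)$. By the same lemma and the minimality of~$k$,
\[
x\not\preceq f^i(x)\qquad\text{whenever $x\in(u,c]$ and $0<i<k$.}\tag{$*$}
\]
In particular $f^i(x)\ne c$ for such $x$ and~$i$, which proves~(1).

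A cycle of cut points that meets $W_u$ has its characteristic point in $(u,c)$. Let $z$ be the cut point of period $k$ on $(u,c)$ that is closest to~$u$. It is characteristic by~$(*)$. Note that $f^k$ has no fixed point in $(u,z)$, since a periodic Fatou center there would violate~$(*)$.

Let $y=f^j(z)$, where $0<j<k$. If $y\notin W_u$, then $W_y\supseteq W_u$. Suppose instead that $y\in W_u$. Then $y\notin[u,c]$, by $(*)$ applied to $z$ and to $y$. Since $f^j(u)\notin W_u$, the arc $f^j[u,z]=[f^j(u),y]$ contains~$u$. Therefore $f_*^j$ takes the limb at $z$ containing $u$ to~$W_y$. If $z$ is primitive, it follows that $f_*^jW_z$ does not contain~$c$, which proves~(2) in this case.

Now assume that $z$ is satellite, so that (2) will follow from~(3). If $f^k$ were injective on $[u,z]$, it would fix the limb at $z$ containing~$u$. Hence there is a point $\zeta\in(u,z)$ with $f^k(\zeta)=c$, and by~(1) the map $f^k$ takes $[u,\zeta]$ and $[\zeta,z]$ homeomorphically onto $[f^k(u),c]$ and $[c,z]$. The first of these images contains $[u,c]$, so $f^k$ has a fixed point in $[u,\zeta]$, which can only be~$u$. Thus $f_*^kW_u=W_u$, and $f^k(x)\in(x,c]$ for every $x\in(u,z)$. No such $x$ can be characteristic.

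Finally, suppose that $f^j(z)\in W_u$ with $0<j<k$. As above, $f^j(x)=u$ for some $x\in[u,z)$. Then $f^k(x)=f^{k-j}(u)\notin W_u$, which forces $x=u$. So $f^j$ fixes $u$ and~$W_u$. Since $u$ is repelling, $f^j$ moves nearby points of $(u,c]$ toward~$c$, contrary to~$(*)$.
\end{proof}

Starting with $u_0=\alpha$ and applying the lemma repeatedly, we obtain characteristic points $u_0\prec u_1\prec\cdots$ with nondecreasing periods $n_0,n_1,\ldots$. For a center, all the periods are at most~$n$, and the chain ends at some $u_s=r$. For a Misiurewicz point the chain is infinite, so $n_i\to\infty$, and $u_i\to c$ by part~(1).

In the Misiurewicz case, some $u_i$ is primitive. For otherwise $n_{i+1}\ge2n_i$ by part~(3), and so $f^{n_i-1}$ is injective on the arc $f^{n_i}[u_i,c]=[u_i,f^{n_i}(c)]$. These arcs would shrink to~$c$, which is impossible because $c$ is strictly preperiodic.

Call a limb $W_x$ \newword{good} if it is isomorphic to~$W_x^\#$. The sign does not matter, because of~$\delta$. Equivalently, the restriction of $f$ to $J\setminus W_x^\#$ extends to an element of~$G$. From the second description, any limb containing a good limb is good.

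\begin{lemma}\label{lem:good}
If $u_0,\ldots,u_i\in S$, then $W_{u_i}$ is good.
\end{lemma}
\begin{proof}
Follow $W_{u_i}$ around its cycle under $f_*$ until it reaches $\pm W_{u_i}^\#$. Each limb $L$ along the way is isomorphic to $f_*L$. Indeed, this is clear if $L$ is noncritical, which is always the case when $i=0$. If $L$ is critical, then $f_*L$ contains $W_{u_{i-1}}$ by Lemma~\ref{lem:next}(2), so it is good by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We treat the two types of parameter separately.

\step{Case 1: $c$ is a center.}
By Lemma~\ref{lem:good}, some $g\in G$ agrees with $f$ outside~$W_r^\#$. The only periodic Fatou component in $W_r$ is~$U_1$, so for $0<j<n$ one of $g$ and $g\delta$ agrees with $f$ on~$\overline{U_j}$. Composing these gives an element $h\in G$ that agrees with $f^{n-1}$ on~$\overline{U_1}$.

For an open interval $I\subset\partial U_0$ with dyadic endpoints, let $P(I)$ be the component of $J\setminus\partial I$ containing~$I$. The map $h\circ f$ is doubling on~$\partial U_0$. It takes the limbs attached at a dyadic point $t$ isomorphically, and in order, to those attached at~$2t$. It also takes $P(I)$ isomorphically to $P(2I)$ when $I$ has length at most~$1/2$. Therefore all dyadic points carry the same sequence of attached limbs up to isomorphism, and the sets $P(I)$ for standard dyadic intervals $I$ are isomorphic by maps that are linear on~$I$.

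Gluing these isomorphisms, we find that every element of Thompson's group~$T$, acting on~$\partial U_0$, extends to an element of~$G$. We also find that all the sets $P(I)$ are isomorphic, since two adjacent standard pieces together with the limbs between them are isomorphic to a single standard piece.

If $I$ has length less than~$1/2$, then the complements of $P(I)$ and $f(P(I))$ each consist of a sector and the limbs attached at its two ends. Hence $f|_{P(I)}$ extends to an element of~$G$. These sets $P(I)$ cover~$J$, which proves the first statement. Moreover, the boundary of any Fatou component other than $U_0$ lies in one of them. So $G$ acts transitively on the Fatou components, and all sectors are isomorphic.

\step{Case 2: $c$ is a Misiurewicz point.}
Let $B_1,\ldots,B_k$ be the components of $J\setminus\{c\}$, where possibly $k=1$. Pulling back the first return map of the postcritical cycle gives a repelling germ $\varphi$ that fixes~$c$. Since $c$ is not exceptional, $\varphi$ permutes the germs of the $B_j$ transitively. Choose $u=u_i$ beyond a primitive member of the chain, and so close to $c$ that:
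\begin{itemize}
\item $W_u$ contains no point of the critical orbit other than~$c$,
\item the bridge from $u$ to $c$ lies in a linearizing disk for~$\varphi$, and
\item $\varphi^{-k}$ maps $[u,c]$ into itself.
\end{itemize}
We take $\nu(c)$ to be at least $n_i$ and at least the period of every periodic branch point of~$H$. (For exceptional $c$ we do the same with $i=1$.) Then $W_u$ is good.

If $k\ge2$, every limb $f_*^mB_j$ with $m\ge1$ that contains $c$ also contains~$W_u$, and so is good. Thus $B_j$ is isomorphic to all of its images under~$f_*$, and therefore the $B_j$ are isomorphic to one another. Whatever the value of~$k$, it follows that the $2k$ limbs at $0$ are mutually isomorphic.

Let $v=\varphi^{-t}(u)$. Apart from the point $c$, the limb $W_v$ consists of the bridge from $v$ to $c$ and $k-1$ of the~$B_j$. Apart from the point~$0$, the limb $W_v^\#$ consists of a preimage of this bridge and $2k-1$ limbs at~$0$. Using $\varphi^t$ on the bridge, we see that $W_v\cong W_u$ and $W_v^\#\cong W_u^\#$, so $W_v$ is good. Every regulated arc ending at $c$ shares a terminal segment with one of the arcs $\varphi^{-j}[u,c]$, and so contains such a point~$v$. Hence every limb containing $c$ is good.

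Given $x\ne0$, there is a point $w\in S\cap(x,0)$, because the cells shrink. The restriction of $f$ to the complement of the critical limb at $w$ extends to the required element.
\end{proof}

\begin{corollary}\label{cor:limbs}
If $c$ is not exceptional, there are only finitely many isomorphism classes of limbs and sectors. Every limb has an automorphism whose slope at the endpoints of its interval of angles is not~$1$.
\end{corollary}
\begin{proof}
Each limb at $0$ is mapped isomorphically by $f$ to a component of $J\setminus\{c\}$. Together with the theorem, this shows that every limb is isomorphic to a component of $J\setminus\{p\}$ for some periodic $p\in S$. The theorem also gives an element of $G$ that agrees near $p$ with an iterate of $f$ fixing every angle of~$p$. Its restriction to the component is the desired automorphism.
\end{proof}

\section{Generators}

In Sections 5--7 we assume that $c$ is not exceptional.

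\begin{theorem}\label{thm:fg}
The group $G$ is finitely generated.
\end{theorem}

The proof uses an action on a cube complex. A \newword{tile} is an isomorphism $\phi$ from a cell $C$ of level $0$ onto a region of the same kind, and we often identify a tile with its image. The \newword{children} of $\phi$ are the tiles $\phi\circ(f|_{C'})^{-1}$, where $C'$ ranges over the cells of level $1$ in~$C$. A \newword{tiling} of $J$, or of a region, is a finite set of tiles whose images are the components of the complement of a finite subset of~$S$. The points of this subset are the \newword{vertices}. The vertex set of a tiling of $J$ is full. Replacing a tile by its children is an \newword{expansion}.

Let $X$ be the cube complex whose $0$-cubes are the tilings of~$J$, with a cube for each tiling and each set of its tiles, obtained by expanding any subset of those tiles. The group $G$ acts on $X$ by composition, with finite stabilizers. The following lemma is a version of a result in~\cite[Section~3]{BF2}.

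\begin{lemma}\label{lem:contractible}
The complex $X$ is contractible.
\end{lemma}
\begin{proof}
For a tiling~$\Sigma$, let $X_\Sigma$ be the subcomplex spanned by its iterated expansions. It is contractible, since any finite part can be retracted toward $\Sigma$ by undoing expansions one generation at a time, starting with the youngest. By Proposition~\ref{prop:canonical}, every tiling can be expanded to the tiling by all cells of a sufficiently high level. So any two tilings $\Sigma$ and $\Sigma'$ have a common iterated expansion. The oldest tiles that descend from both of them then form a tiling~$\Sigma''$, and $X_\Sigma\cap X_{\Sigma'}=X_{\Sigma''}$. Thus $X$ is covered by subcomplexes all of whose finite intersections are contractible, and the nerve theorem applies.
\end{proof}

Choose $k$ so that each cell of level $0$ contains at least two cells of level~$k$. Define the \newword{height} of a tile with domain $C$ to be the total number of cells of levels $0,\ldots,k-1$ in~$C$, counted separately at each level. The height of a tiling is the sum of the heights of its tiles. Expansions strictly increase height. A tiling is determined up to isomorphism by the domains of its tiles and the pattern in which they are glued along the circle, so there are only finitely many isomorphism classes of tilings of each height.

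We now enlarge~$X$. Let $\mathcal R$ be the family of all limbs and sectors. By Corollary~\ref{cor:limbs}, there is a number $A$ such that every member of $\mathcal R$ has a tiling of height at most~$A$, and every tile has height at most~$A$. Let $D$ be the largest number of limbs at a point of~$S$. For each isomorphism class of tiled members of $\mathcal R$ with height in the interval $(A,(D+2)A]$, choose a new tiling of height at most~$A$. A tiled limb or sector has no nontrivial automorphisms, so this choice transfers uniquely to every member of the class. We call the resulting replacement a \newword{shortcut}.

A \newword{reduction} of a tiling is either a shortcut or the inverse of an expansion, and its \newword{support} is the set of tiles that it replaces. Supports have bounded size and connected closure. Let $Y\supseteq X$ be the cube complex with the same $0$-cubes as~$X$, and with a cube for each tiling and each set of its reductions having pairwise disjoint supports. Height is a $G$-invariant Morse function on $Y$ in the sense of~\cite{BB}, and the sublevel complexes $Y_m$ are cocompact. The descending link of a tiling is the finite flag complex on its reductions in which two reductions are adjacent when their supports are disjoint.

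\begin{lemma}\label{lem:shortcut}
Let $\Sigma$ be a tiling of~$J$, and let $R\in\mathcal R$ be a region whose boundary points are vertices. If the tiles in $R$ have total height greater than~$A$, then $\Sigma$ has a shortcut supported in~$R$.
\end{lemma}
\begin{proof}
We may assume that $R$ is minimal with these properties. It contains at least two tiles. If $R$ is a limb, let $v$ be the other end of a tile adjacent to its root. Otherwise let $v$ be a vertex on the spine of~$R$, which exists by Lemma~\ref{lem:full}. Then $R\setminus\{v\}$ has at most $D+2$ components, each of which is a single tile or a smaller member of~$\mathcal R$. Each has height at most~$A$, so $R$ itself admits a shortcut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
Let $\Sigma$ be a tiling of large height. Its descending link is nonempty, by Lemma~\ref{lem:shortcut} applied to a limb. We claim that it is connected.

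Consider two reductions that are not adjacent, and let $E$ be the closure of the union of their supports. Then $E$ is connected and contains a bounded number of tiles, so $J\setminus E$ has a bounded number of components. If such a component has two boundary points, these are joined both through the component and through~$E$. They then lie on a simple closed curve, and the component is a sector. Thus every component is a limb or a sector. One of them has height greater than~$A$, and it supports a shortcut adjacent to both of the given reductions.

The complex $Y$ is connected by Lemma~\ref{lem:contractible}, so the Morse lemma \cite[Corollary~2.6]{BB} shows that $Y_m$ is connected for large~$m$. Since $G$ acts on $Y_m$ cocompactly with finite stabilizers, it is finitely generated.
\end{proof}

\section{Normal Subgroups}

For an open set $O\subseteq J$, let $G_O$ be the group of elements supported in~$O$. Let $G^0$ be the subgroup generated by the elements that are the identity on some nonempty open set, and let $M=[G^0,G^0]$.

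\begin{lemma}\label{lem:compress}
Given a closed set $Z\ne J$ and a nonempty open set~$O$, some element of $G$ maps $Z$ into~$O$. Moreover, $G_O$ is nonabelian.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:small} and Theorem~\ref{thm:extension}, there are limbs $L\subseteq J\setminus Z$ and $L'\subseteq O$, and elements $g,g'\in G$, with $g(L)=g'(L')=L_0$. Since $\delta$ maps $J\setminus L_0$ into~$L_0$, the element $g'^{-1}\delta g$ maps $Z$ into~$O$. Corollary~\ref{cor:limbs} shows that $G_O$ is nontrivial for every~$O$. A nontrivial element of $G_O$ moves some open set $O'\subset O$ off itself, and so does not centralize~$G_{O'}$.
\end{proof}

Given this lemma, the first part of the next theorem is a known consequence of Epstein's commutator argument~\cite{epstein}; see \cite[Section~4]{leboudec}. We include the short proof.

\begin{theorem}\label{thm:simple}
The group $M$ is simple and lies in every nontrivial normal subgroup of~$G$. If $c$ is a center, then $G=G^0\langle\rho\rangle$ and $M=G''$.
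\end{theorem}
\begin{proof}
Any nontrivial normal subgroup of $G$ contains an element that moves some open set off itself. By conjugation, it can move any proper closed set off itself. It can therefore map any proper closed set $Z$ into any nonempty open set~$O$: if $O\not\subseteq Z$, we move $J\setminus(O\setminus Z)$ off itself, and the general case takes two such steps.

Apply this to the normal subgroup $M_1$ generated by the groups $[G_O,G_O]$ with $O$ not dense. Any generator of $G^0$ can be conjugated by $M_1$ into any~$G_O$, so $G^0/M_1$ is abelian, and $M_1=M$.

Let $N\ne1$ be a subgroup normalized by~$M$. Choose $h\in N$ and a nonempty open set $O$ disjoint from $h(O)$. For $a,b\in M\cap G_O$ we have $[a,b]=[[a,h],b]\in N$. Now take disjoint nonempty open sets $O_1,O_2,O_3\subset O$, and elements $m_2,m_3\in M$ with $m_i(O_1)\subseteq O_i$. If $a,b\in G_{O_1}$, then $[a,m_2]$ and $[b,m_3]$ lie in $M\cap G_O$, and their commutator is $[a,b]$. So $N$ contains $[G_{O_1},G_{O_1}]$, whose conjugates under $M$ generate~$M$. This proves the first statement.

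Now let $c$ be a center. Two elements that agree on a nonempty open set lie in the same coset of~$G^0$. By Theorem~\ref{thm:extension} and the connectedness of~$J$, all elements that agree with $f$ on some open set lie in a single coset, namely $\rho G^0$. Every element of $G$ agrees on some open set with a product of such elements and their inverses, so $G=G^0\langle\rho\rangle$. Thus $G/M$ is metabelian, and $G''=M$.
\end{proof}

The last paragraph also shows that $\delta\in G^0$ when $c$ is a center, since $\rho$ and $\rho\delta$ both agree with $f$ on an open set.

For $g\in G$ and $\theta\in S^1$, define the \newword{jump}
\[
j_g(\theta)=\log_2g'(\theta^+)-\log_2g'(\theta^-).
\]
It vanishes for all but finitely many~$\theta$, and $j_{gh}(\theta)=j_g(h\theta)+j_h(\theta)$.

\begin{theorem}\label{thm:virtual}
If $f$ has no primitive cycle, then $M$ has finite index in~$G$. Otherwise $G$ maps onto~$\Z$, and so is not virtually simple.
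\end{theorem}
\begin{proof}
Suppose first that $S$ contains a primitive cycle, of period~$k$. Its angles form two cycles under doubling. Let $\Theta$ be the grand orbit of one of these, and consider the homomorphism $\lambda(g)=\sum_{\theta\in\Theta}j_g(\theta)$. Assume that $\lambda=0$. For each point $v$ of the cycle, take the element given by Theorem~\ref{thm:extension}. All of its jumps lie inside the critical limb at~$v$, so its jumps over $\Theta$ sum to zero inside each of the two limbs at~$v$. The same is then true of the product $g$ of these elements around the cycle. This product preserves both limbs at some point~$v$, and has slope $2^k$ at both angles of~$v$. Exactly one of those angles lies in~$\Theta$. So the element that equals $g$ on one limb and the identity on the other has $\lambda=\pm k$, a contradiction.

Suppose now that $S$ contains no primitive cycle. Then $c$ is a center and every $u_i$ is satellite. There is no characteristic point in $(0,\alpha)$, since $f$ maps this arc into~$W_\alpha$. By Lemma~\ref{lem:next}(3), the $u_i$ are the only characteristic points, so $f$ has no primitive cycle at all. The same lemma shows that $q$ divides $n_i$ for $i\ge1$.

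Let $N\le G^0$ be the preimage of the torsion subgroup of $G^0/M$. Since $G^0$ has finite index in~$G$, it is finitely generated, so it suffices to prove that $N=G^0$. The subgroup $N$ is normal in $G$ and contains every element of finite order in~$G^0$. In particular $\delta\in N$, and the group $G_1=N\langle\rho\rangle$ satisfies $G_1\cap G^0=N$. Define a \newword{move} at a cut point $v$ to be an element of $G_1$ that agrees with $f$ on every noncritical limb at~$v$. Two moves at $v$ differ by an element of $N$ supported in the critical limb.

\step{Step 1: For each $i$, there are moves at the points of the cycle of $u_i$ whose product around the cycle has order~$q_i$, the number of limbs at~$u_i$.}
For $i=0$ we take~$\rho$. Let $v_i$ be the point preceding $u_i$ in its cycle, and suppose that $g_{i-1}$ is a move at~$v_{i-1}$. By Lemma~\ref{lem:next}(3), one of $g_{i-1}$ and $g_{i-1}\delta$ is a move at each point of the cycle of $u_i$ other than~$v_i$. Let $h$ be the product of these moves, so $h(u_i)=v_i$. Define $g_i\in G$ to be $f$ on the noncritical limbs at~$v_i$. As $g_ih$ is to permute the limbs at $u_i$ in a single cycle, there is a unique way to define $g_i$ on the critical limb so that $(g_ih)^{q_i}=1$. Then $g_ih\in\rho^{n_i}G^0=G^0$, so $g_ih\in N$, and $g_i$ is a move.

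Write $g=g_s$, and let $W^\#=W_r^\#$ be the critical limb outside of which $g$ agrees with~$f$.

\step{Step 2: Standard isomorphisms.}
Call a limb \newword{outward} if its closure does not contain~$H$. Noncritical limbs and periodic limbs are outward, and $f_*$ takes outward limbs to outward limbs. A critical outward limb has its root in~$H$, so it contains $W^\#$ or~$-W^\#$. For an outward limb~$L$, define $\epsilon_L\colon L\to f_*L$ to be $f$ if $L$ is noncritical, $g$ if $L\supseteq W^\#$, and $g\delta$ if $L\supseteq-W^\#$. An isomorphism between outward limbs is \newword{standard} if it is a composite of maps $\epsilon_L^{\pm1}$ and automorphisms of limbs that lie in~$N$.

Every standard automorphism lies in~$N$. Indeed, each $\epsilon_L$ is the restriction of an element of~$G$, so modulo $N$ a standard automorphism is conjugate to a power of the composite of the $\epsilon_L$ around a periodic cycle of limbs. That composite lies in $N$ by Step~1. Note also that a canonical map of cells is standard on every limb in its domain, and that any two outward limbs with roots in the same grand orbit are related by a standard isomorphism.

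\step{Step 3: The group $T^*$ of elements that preserve $U_0$ and are standard on every attached limb lies in~$N$.}
By Proposition~\ref{prop:canonical}, an element preserving $U_0$ acts on $\partial U_0$ as an element of~$T$, and is standard on all but finitely many attached limbs. Every element of $T$ arises in this way, by the proof of Theorem~\ref{thm:extension}. After correcting on finitely many limbs, we see that $T^*$ maps onto~$T$. An element of the kernel is a finite product of standard automorphisms, so it lies in~$N$. The image of $T^*$ in the metabelian group $G/N$ is therefore a quotient of the infinite simple group~$T$, and must be trivial.

\step{Step 4: Every isomorphism $\phi\colon L\to L'$ of noncritical limbs is standard.}
We first make an observation. Let $\Lambda$ be an outward limb, and let $Z$ be either a bridge cell in $\Lambda$ adjacent to the root, or a Fatou component $U\ne U_0$ in $\Lambda$ whose boundary contains the root. If $\Lambda\supseteq\pm W^\#$, then $Z$ is disjoint from that limb. So in all cases $\epsilon_\Lambda$ agrees with $f$ on~$Z$, and restricts to $\epsilon_{\Lambda'}$ on each limb $\Lambda'\subset\Lambda$ that has root in $\overline Z$ and is disjoint from~$Z$.

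Choose $t$ so that $L$ is rooted in $V_t$ and $\phi$ is canonical on the cells of level $t$ in~$L$. We induct on the number of these cells, the case of one cell being clear.

Suppose that the cell $C$ adjacent to the root is a bridge. Composing the maps $\epsilon$ along the orbits of $C$ and $\phi(C)$ gives a standard isomorphism $\phi_0\colon L\to L'$. By the observation, $\phi_0$ agrees with $\phi$ on $C$ and is standard on the limbs beyond~$C$. The map $\phi$ is standard on those limbs by induction. Hence $\phi_0^{-1}\phi\in N$, and $\phi$ is standard.

Otherwise the cells adjacent to the root are sectors of a Fatou component $U\subset L$. Then $\phi$ is standard on each limb in $L$ attached to~$U$, either by induction or because that limb lies in a cell. Call an isomorphism with this property \emph{rigid}. Apply the maps $\epsilon$ to $L$ until $U$ first reaches~$U_0$. By the observation this gives a rigid standard isomorphism $L\to\pm W^\#$. The map $\delta\colon-W^\#\to W^\#$ is also rigid and standard, so both $L$ and $L'$ have rigid standard isomorphisms to~$W^\#$. These identify $\phi$ with a rigid automorphism of~$W^\#$, which lies in $T^*\le N$. So $\phi$ is standard.

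\medskip
By Steps 2 and~4, every automorphism of a noncritical limb lies in~$N$. The conjugates of these automorphisms generate $G^0$ by Lemma~\ref{lem:compress}, so $N=G^0$.
\end{proof}

\begin{remark}
The cycles of cut points of $f$ correspond to the wakes of the Mandelbrot set that contain~$c$, with primitive cycles corresponding to the wakes of primitive components~\cite{milnor}. We saw in Section~4 that a Misiurewicz point always has a primitive cycle. A center lies in no primitive wake exactly when it is reached from the main cardioid by finitely many satellite bifurcations. This gives part~(3) of Theorem~\ref{thm:main}.
\end{remark}

\section{Finiteness Properties}

\begin{theorem}\label{thm:dichotomy}
If $G$ has finitely many orbits on pairs of cut points in~$S$, then $G$ has type~$F_\infty$. Otherwise $G$ is not of type~$\FP_2$.
\end{theorem}

We will use a criterion of Belk and Forrest \cite[Theorem~4.9]{BF2}. Suppose that a finite flag complex has a simplex of dimension~$kb$, where $k,b\ge1$, such that every vertex of the complex is adjacent to all but at most $b$ vertices of the simplex. Then the complex is $(k-1)$-connected.

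\begin{proof}
Assume first that there are finitely many orbits. Then the bridges between cut points fall into finitely many isomorphism classes. Add them to the family $\mathcal R$ of Section~5, with their ends ordered so that a tiled bridge has no nontrivial automorphisms, and construct $Y$ as before. The proof of Lemma~\ref{lem:shortcut} still applies. Let $b$ bound the number of tiles in the support of a reduction.

Let $E$ be a nonempty set of at most $kb^2$ tiles in a tiling~$\Sigma$. By Lemma~\ref{lem:full}, the cut points on the boundaries of these tiles lie in a full set $V'$ of at most $8kb^2$ vertices, all of them cut points. The components of $J\setminus V'$ belong to~$\mathcal R$, their number is bounded in terms of~$k$, and each tile of $E$ is the only tile in its component. So if $\Sigma$ is high enough, Lemma~\ref{lem:shortcut} gives a shortcut whose support avoids~$E$. Repeating this, we obtain $kb+1$ shortcuts with disjoint supports. Any reduction overlaps at most $b$ of them, so the descending link of $\Sigma$ is $(k-1)$-connected. By the Morse lemma, for large $m$ the inclusion $Y_m\to Y$ is injective on homotopy groups in degrees less than~$k$.

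Each of the finitely many types of shortcut can be carried out by a fixed sequence of expansions and their inverses inside its region. Sending each cube of $Y$ to the product of the corresponding paths defines a $G$-equivariant retraction $Y\to X$. By cocompactness, it maps $Y_m$ into some sublevel complex~$X_{m'}$. A sphere of dimension less than $k$ in $X_m$ is null-homotopic in~$X$, hence in~$Y$, hence in~$Y_m$, and hence in~$X_{m'}$. Since $k$ was arbitrary, Brown's criterion~\cite{brown} shows that $G$ has type~$F_\infty$.

Now assume that $G$ has type~$\FP_2$. Let $\Z[S^1]$ be the free abelian group on the points of the circle. The formula
\[
\beta(g)=\sum_{\theta\in S^1}j_g(\theta)\,[g\theta]
\]
defines a $1$-cocycle with values in $\Z[S^1]$. Consider its cup square
\[
\beta\cup\beta\;\in\;H^2\Bigl(G;\ \bigoplus\nolimits_{\Omega}\Z[\Omega]\Bigr),
\]
where $\Omega$ ranges over the orbits of $G$ on $S^1\times S^1$. This class is represented by a homomorphism from a finitely generated projective module, so its image in $H^2(G;\Z[\Omega])$ vanishes for all but finitely many~$\Omega$.

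Let $x,x'\in S$ be distinct cut points. Choose a limb $L$ at $x$ that does not contain~$x'$, and a limb $L'$ at $x'$ that does not contain~$x$. Let $\theta$ and $\theta'$ be endpoints of their intervals of angles. By Corollary~\ref{cor:limbs}, there are elements $a\in G_L$ and $a'\in G_{L'}$ with $j_a(\theta)\ne0$ and $j_{a'}(\theta')\ne0$. They generate a copy of $\Z^2$ that fixes $\theta$ and~$\theta'$. Restrict $\beta\cup\beta$ to this subgroup and take the coefficient of $(\theta,\theta')$. The result is the cup product of the two linearly independent homomorphisms $g\mapsto j_g(\theta)$ and $g\mapsto j_g(\theta')$, which is nonzero in $H^2(\Z^2;\Z)$. Thus $(\theta,\theta')$ lies in one of finitely many orbits, and so does $(x,x')$.
\end{proof}

The second half of the proof is in the spirit of the known obstruction for wreath products~\cite{BCK}. Applied to the basilica, it gives a new proof of the theorem of Witzel and Zaremsky~\cite{WZ}. Theorem~\ref{thm:dichotomy} also shows that none of our groups answers their question about rearrangement groups that are finitely presented but not of type~$F_\infty$.

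\begin{corollary}\quad
\begin{enumerate}
\item If $c$ is the center of a satellite component, then $G$ is not of type~$\FP_2$.
\item If $c$ is the real center of period $n\ge3$ for which $c<0<f^{n-1}(0)<\cdots<f^2(0)$, then $G$ has type~$F_\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case~(1), every Fatou component touches others at each dyadic point of its boundary. So for every $k$ there is a pair of cut points joined through a chain of exactly $k$ Fatou components, and $k$ is an invariant of the pair.

For~(2), consider the orbits of ordered pairs of distinct Fatou components. If $U'$ lies between $U$ and~$U''$, then the orbit of $(U,U'')$ depends only on those of $(U,U')$ and $(U',U'')$, because all sectors of $U'$ are isomorphic. This makes the set of orbits into a semigroup, with an anti-involution $a\mapsto\bar a$ that reverses pairs. By the proof of Theorem~\ref{thm:extension}, applying $f$ preserves the orbit of a pair unless $U_0$ lies between its members. So the semigroup is generated by the pairs of consecutive periodic components along the interval~$H$.

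Let $a$ be the orbit of $(U_1,U_0)$. Read from left to right, each of the $n-1$ consecutive pairs maps to $(U_1,U_0)$ under an iterate of~$f$, while $f$ maps $(U_1,U_0)$ to $(U_2,U_1)$. Hence $a=\bar a^{\,n-1}$, so $\bar a=a^{n-1}$ and $a=a^{(n-1)^2}$. The semigroup is therefore finite.

Finally, let $L$ be a limb at a periodic point $p\in S$. The regulated arcs from $p$ into $L$ all share an initial segment. Either this segment starts in a Fatou component, or it meets a sequence of components that converge to $p$ and lie in one orbit of the stabilizer of~$L$. Every limb can be moved by $G$ to such an~$L$. So for distinct $x,y\in S$, we can find components $U_x$ and~$U_y$, possibly equal, that $[x,y]$ meets in this order, such that $(x,U_x)$ and $(U_y,y)$ belong to finitely many orbits. As before, these two orbits and that of $(U_x,U_y)$ determine the orbit of $(x,y)$.
\end{proof}

\section{The Remaining Parameters}

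Definition~\ref{def:iso} makes sense whenever $J$ is connected and locally connected. In this section $S$ is any union of grand orbits of periodic points.

\begin{theorem}\label{thm:negative}
Suppose that $c$ is exceptional, or that $J$ is connected and locally connected and $0\in J$ has an infinite orbit. Then for every finitely generated subgroup $\Gamma$ of $T(c,S)$, there is a nonempty open subset of $J$ that supports no nontrivial element of~$\Gamma$.
\end{theorem}
\begin{proof}
Fix a finite symmetric generating set for~$\Gamma$, and a finite forward-invariant set $V\subset S$ that serves in Definition~\ref{def:iso} for every generator. It suffices to find a nonempty $\Gamma$-invariant open set $\Omega$ over which the generators have no breakpoints. For then no element of $\Gamma$ has a breakpoint over~$\Omega$. An element supported in a small open set with closure in $\Omega$ has no breakpoints at all and is the identity somewhere, so it is trivial.

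\step{Case 1: $c$ is exceptional.}
There are two limbs at~$c$. One of them, say~$B$, is disjoint from~$H$. Let $\mathcal B$ be the family of components of the sets $f^{-m}(B)$ for $m\ge1$. Its members are noncritical limbs, so any two are nested or disjoint, and each lies in only finitely many others.

The two angles of $c$ lie in different grand orbits. Hence $\mathcal B$ consists of exactly those limbs whose root has four angles, and whose interval starts at an angle in the same grand orbit as the start of the interval of~$B$. It follows that $T(c,S)$ permutes~$\mathcal B$. It also preserves the \emph{depth} of a member, meaning the number of members that contain it. Precritical points are dense, so all depths occur.

A point with only one angle cannot be a breakpoint, since removing it does not disconnect any connected open subset of the dendrite~$J$. A cut point in $V$ eventually maps into~$H$, so it lies in only finitely many members of~$\mathcal B$. We may therefore take $\Omega$ to be the union of all members of a sufficiently large depth.

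\step{Case 2: $0$ has an infinite orbit.}
Then $V$ contains no precritical point. Let $O=-O$ be a small neighborhood of $0$ in $J$ that misses~$V$, and let $\Omega=\bigcup_{a\ge0}f^{-a}(O)$. This set also misses~$V$, and we claim that it is invariant.

Let $g$ be a generator, let $f^a(y)\in O$, and suppose that $f^m\circ g=f^{m'}$ on the component of $J\setminus V$ containing~$y$. If $a\ge m'$, then $f^{m+a-m'}(gy)=f^a(y)\in O$. If $a<m'$, then $y$ is close to a point $y_0$ with $f^a(y_0)=0$. There are finitely many such points to consider, so for small $O$ the two points lie in the same component. Since $f^{m'}$ is not injective on $J$ near~$y_0$, the map $f^m$ is not injective near $gy_0$, and so $f^b(gy_0)=0$ for some $b<m$. Then $f^{m-b}(0)=f^{m'-a}(0)$, which forces $m-b=m'-a$. Call this number~$e$. The points $f^b(gy)$ and $f^a(y)$ are close to $0$ and have the same image under~$f^e$. As $f^{e-1}$ is injective near~$c$, we get $f^b(gy)=\pm f^a(y)\in O$. In either case $gy\in\Omega$.
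\end{proof}

\begin{corollary}
If $c$ is exceptional and $S$ is admissible, then $T(c,S)$ is not finitely generated.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:good}, the limb $W_{u_1}$ is good. So some element $g$ agrees with $f$ near $\alpha$ and on $L_1,\ldots,L_{q-1}$. Then $\rho^{-1}g$ is supported in~$L_0$, and it is nontrivial because it has slope $2^q$ at the ends of the corresponding interval. By Lemma~\ref{lem:small}, every nonempty open set contains a limb isomorphic to~$L_0$, and so supports a nontrivial element. The result now follows from Theorem~\ref{thm:negative}.
\end{proof}

Together with Theorems \ref{thm:fg}, \ref{thm:simple}, \ref{thm:virtual}, and~\ref{thm:dichotomy}, this completes the proof of Theorem~\ref{thm:main}.

\end{document}
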